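\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dens}{dens}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\tS}{\mathsf S}
\newcommand{\tJ}{\mathsf J}
\newcommand{\tD}{\mathsf D}
\newcommand{\tZ}{\mathsf Z}
\newcommand{\tK}{\mathsf K}
\newcommand{\tQ}{\mathsf Q}

\begin{document}

\title{Spectral Gaps of the Vertex Model on the Penrose Tiling}
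\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The vertices and edges of a Penrose rhombus tiling form an infinite planar
  graph. We prove that $0$ is an isolated point in the spectrum of its
  adjacency operator, as Kohmoto and Sutherland observed numerically in 1986,
  and that $3$ is an isolated point in the spectrum of its Laplacian. In
  particular, both operators have spectral gaps. We compute the integrated
  density of states in these gaps and show that the gaps at $0$ persist under
  weak hopping disorder and weak magnetic fields. The proofs use no computer
  calculations.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Penrose graph} is the graph formed by the vertices and edges of a
Penrose tiling of the plane by thick and thin rhombi. It is bipartite and not
periodic, and its degrees range from $3$ to $7$. We denote its vertex set by
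$\V$. The \emph{vertex model} is given by the adjacency operator $A$ or by the
Laplacian $L$ in $\ell^2(\V)$, where
\begin{displaymath}
  (Au)(v)=\sum_{w\sim v}u(w), \qquad L=\deg-A .
\end{displaymath}
A \emph{spectral gap} is an open interval in the resolvent set with spectrum on
both sides. We prove that $A$ and $L$ have spectral gaps. More precisely, each
of them has an eigenvalue of infinite multiplicity with a gap immediately above
and below it.

Kohmoto and Sutherland~\cite{KS} found finitely supported solutions of $Au=0$.
Their numerical calculations indicated that about one tenth of all states have
energy $0$ and that a gap separates these \emph{confined states} from the rest
of the spectrum. The numerical value of the gap is about $0.17$
(see~\cite{YI}). The number of confined states has been studied in detail.
Arai, Tokihiro, Fujiwara and Kohmoto~\cite{ATFK} obtained the lower bound
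$81-50\varphi$ for their density, where $\varphi$ is the golden ratio, and
conjectured that it is exact. The same value was later derived from a
decomposition of the graph into domains with unequal sublattices~\cite{KT,DFK}.
It is also the density of unmatched vertices in a maximum matching~\cite{FSP};
see~\cite{MSS} for the related problem of independent sets.

As far as we know, the gap itself has remained a numerical observation. It does
not follow from a count of the confined states. The domains just mentioned are
arbitrarily large and are coupled to each other, so one has to exclude
approximate solutions of $Au=0$ on all length scales.

Hege, Moscolari and Teufel~\cite{HMT} gave a general algorithm for certifying
gaps by computer and carried it out for models on the Ammann--Beenker tiling.
Colbrook, Embree and Fillman~\cite{CEF} computed convergent approximations of
the spectra of Penrose models, and they name the construction of certified
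spectral enclosures for the Penrose tiling as a remaining problem. For
Laplacians defined on the tiles instead of the vertices, finitely supported
eigenfunctions and lower bounds on their density are given in~\cite{DEFM}.

Physically, $-A$ is the simplest tight-binding Hamiltonian of a planar
quasicrystal, and $0$ is its Fermi energy at half filling. The operator $L$
describes scalar vibrations of the same structure. Its eigenfunctions with
eigenvalue $3$ turn out to be supported on the vertices of degree $3$. Such
states also occur as confined spin waves, cf.~\cite{YI,IY}.

\subsection*{Assumptions and notation}
We set
\begin{displaymath}
  \varphi=\frac{1+\sqrt5}2, \qquad \sigma=\varphi^{-1}=\varphi-1, \qquad
  \text{so that}\quad \sigma^2=1-\sigma, \quad \sigma^3=2\sigma-1 .
\end{displaymath}
Let $\V_r$ be the set of vertices in the disc of radius $r$ around the origin.
For a bounded operator $X$ in $\ell^2(\V)$ put
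$\tr_r X=|\V_r|^{-1}\sum_{v\in\V_r}X(v,v)$. For $H=A$ or $H=L$, the
\emph{integrated density of states} $N_H$ is the right continuous distribution
function determined by
\begin{equation}
  \label{eq:ids}
  \int g\,\mathrm dN_H=\lim_{r\to\infty}\tr_r g(H)
  \qquad\text{for all continuous $g$.}
\end{equation}
All Penrose tilings contain the same finite patches with the same uniform
frequencies. Hence the limit exists, and neither $N_H$ nor $\spec H$ depends on
the tiling (see~\cite{BG,LS}). From Section~\ref{sec:prelim} on we therefore
fix a tiling which is generic in the sense explained there.

\subsection*{Main result}
\begin{theorem}
  \label{thm:main}
  Let $\eps=10^{-6}$. For every Penrose graph,
  \begin{displaymath}
    \spec A\cap(-\eps,\eps)=\{0\}, \qquad
    \spec L\cap(3-\eps,3+\eps)=\{3\}.
  \end{displaymath}
  The integrated densities of states satisfy
  \begin{align*}
    N_A(0)&=41-25\varphi, & N_A(0)-N_A(0-)&=81-50\varphi=0.0983\ldots,\\
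    N_L(3)&=7-4\varphi,   & N_L(3)-N_L(3-)&=280-173\varphi=0.0801\ldots
  \end{align*}
\end{theorem}

The values of $N_A$ and $N_L$ on both sides of the jumps lie strictly between
$0$ and $1$, so each operator has at least two spectral gaps. Since each
spectrum has an isolated point, neither is a Cantor set. The number
$81-50\varphi$ is not new, but we obtain it independently of the papers quoted
above. Our value of $\eps$ is far below the numerical one, and we have not
tried to optimize it. We do not address the question whether there are
infinitely many gaps.

Let us describe the proof. No two vertices of degree $3$ are adjacent. If $E$
denotes the set of these vertices and $M=\V\setminus E$, then
\begin{equation}
  \label{eq:block}
  A=\begin{pmatrix}0&B\\B^*&C\end{pmatrix}
  \qquad\text{in}\quad \ell^2(E)\oplus\ell^2(M),
\end{equation}
and $L-3$ has the same form. The system $Bu=f$ consists of equations with three
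terms. We solve it locally, using that cycles of odd length make it rigid. This
shows that $B$ has closed range and that $\ker B$ has a basis of explicit
vectors with disjoint finite supports (Theorem~\ref{thm:estimate}). On $\ker B$
the remaining problem splits into matrices of size at most two. The idea of
using local equations to force confined states to vanish at certain
``forbidden'' vertices is due to~\cite{ATFK}, and it was carried out in the
coordinates of the cut-and-project scheme in~\cite{MO}. Here we need a version
with a right hand side and with a bound that is uniform over the whole graph.

Section~\ref{sec:prelim} recalls de Bruijn's coordinates and the vertex types.
Section~\ref{sec:local} describes the local configurations which we need, and
Section~\ref{sec:estimate} contains the estimate for $B$.
Theorem~\ref{thm:main} is proven in Section~\ref{sec:gaps}. In
Section~\ref{sec:pert} we treat potentials, hopping disorder and magnetic
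fields.

\section{Preliminaries}
\label{sec:prelim}

\subsection*{Labels and windows}
Indices are taken modulo $5$. Let $e_j=\exp(2\pi\mathrm i j/5)$ and
$x_j(\xi)=2\operatorname{Re}(\xi\bar e_j)$ for $\xi\in\C$. Then
\begin{equation}
  \label{eq:rel}
  e_{j-1}+e_{j+1}=\sigma e_j, \qquad e_{j-2}+e_{j+2}=-\varphi e_j,
\end{equation}
the functions $x_j$ satisfy the same relations, and
\begin{displaymath}
  x_j(e_j)=2,\qquad x_j(e_{j\pm1})=\sigma,\qquad x_j(e_{j\pm2})=-\varphi .
\end{displaymath}
Let $P$ be the open pentagon with corners $e_j$, and let $W=\varphi P$. Thus
\begin{displaymath}
  P=\{x_j>-\varphi\text{ for all }j\},\qquad
  W=\{x_j>-\varphi^2\text{ for all }j\}.
\end{displaymath}
We have $x_j<2$ on $P$ and $x_j<2\varphi$ on $W$. A point $\xi$ is
\emph{generic} if none of the numbers $x_j(\xi)$ lies in $\mathbb Q(\sqrt5)$.

We use the following description due to de Bruijn \cite[Sections~8
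and~9]{dB}; see also \cite[Chapter~7]{BG}. Fix a generic $\gamma\in\C$. For
$n\in\Z^5$ put
\begin{displaymath}
  k(n)=\sum_j n_j,\qquad
  \xi(n)=(-1)^{k(n)+1}\Bigl(\gamma+\sum_j n_je_j\Bigr).
\end{displaymath}
Call $n$ an \emph{outer vertex} if $k(n)\in\{1,4\}$ and $\xi(n)\in P$, and an
\emph{inner vertex} if $k(n)\in\{2,3\}$ and $\xi(n)\in W$. Join two vertices if
they differ by a standard basis vector, and place $n$ at $\sum_jn_je_{3j}$. The
result is a Penrose graph. Furthermore, the \emph{labels} $\xi(n)$ are
equidistributed. If $U\subset P$ and $U'\subset W$ are polygons, then the set
$Y$ of outer vertices with label in $U$ and inner vertices with label in $U'$
has the \emph{frequency}
\begin{equation}
  \label{eq:freq}
  \nu(Y):=\lim_{r\to\infty}\frac{|Y\cap\V_r|}{|\V_r|}
  =\frac{\operatorname{area}U+\operatorname{area}U'}
        {\operatorname{area}P+\operatorname{area}W}.
\end{equation}

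An inner vertex is determined by its label, and so is an outer vertex. We write
$\xi$ for the inner vertex and $[\xi]$ for the outer vertex with label $\xi$.
Inside formulas, a vertex stands for its label.

It is convenient to treat all $\gamma$ at once. Let $\G$ be the graph whose
inner and outer vertices are all generic points of $W$ and of $P$,
respectively, with the edges
\begin{displaymath}
  \xi\sim e_j-\xi \qquad\text{and}\qquad \xi\sim[-e_j-\xi]
\end{displaymath}
whenever both ends are vertices. We call $j$ the \emph{direction} of the edge.
Our Penrose graph is a connected component of $\G$. Multiplication by $e_1$ is
an automorphism of $\G$, so all statements below remain true after a shift of
the indices. Inserting the inequalities which define $P$ and $W$, we find
\begin{align}
  \label{eq:n1}
  \xi\sim e_j-\xi &\iff x_{j+2}(\xi)<1 \text{ and } x_{j-2}(\xi)<1,\\
  \label{eq:n2}
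  \xi\sim[-e_j-\xi] &\iff x_j(\xi)<-\sigma^2,\ x_{j+1}(\xi)<1
                           \text{ and } x_{j-1}(\xi)<1,\\
  \label{eq:n3}
  [\xi]\sim-e_j-\xi &\iff x_j(\xi)<\sigma .
\end{align}

\subsection*{Vertex types}
For an inner vertex let $\Lambda=\{j:x_j>1\}$, and for an outer vertex let
$\Lambda=\{j:x_j>\sigma\}$. The sum $x_{j-1}+x_{j+1}=\sigma x_j$ is less than
$2$ on $W$ and less than $2\sigma$ on $P$. Hence $\Lambda$ is empty, a single
index, or a pair of consecutive indices. This gives six types:
\begin{center}
  \begin{tabular}{l|ccc}
          & $|\Lambda|=0$ & $|\Lambda|=1$ & $|\Lambda|=2$\\ \hline
    inner & $\tS$ (\emph{suns})  & $\tJ$ & $\tD$\\
    outer & $\tZ$ (\emph{stars}) & $\tK$ & $\tQ$
  \end{tabular}
\end{center}
The letters $\tJ,\tD,\tK,\tQ$ are those of de Bruijn.

\begin{lemma}
  \label{lem:nbrs}
  The neighbours of a vertex are as follows.
  \begin{enumerate}
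  \item[(i)] If $\xi\in\tD$ and $\Lambda(\xi)=\{2,3\}$, they are $e_2-\xi$,
    $e_3-\xi$ and $[-e_0-\xi]$. At most one of them is a sun. If none is a sun,
    then $[-e_0-\xi]$ is a star.
  \item[(ii)] If $\xi\in\tJ$ and $\Lambda(\xi)=\{0\}$, they are the two outer
    vertices $[-e_{\pm2}-\xi]$, the sun $h(\xi):=e_0-\xi$, and the two vertices
    $e_{\pm1}-\xi\in\tD$. The last two have the same outer neighbour
    $c(\xi):=[\xi-\sigma e_0]$.
  \item[(iii)] A sun has five inner neighbours. It has an outer neighbour in
    direction $j$ iff $x_j<-\sigma^2$.
  \item[(iv)] An outer vertex $[\xi]$ has a neighbour in each direction
    $j\notin\Lambda([\xi])$, and
    $\Lambda(-e_j-\xi)=\{j+2,j-2\}\setminus\Lambda([\xi])$.
  \item[(v)] If $[\xi]\in\tK$ and $\Lambda([\xi])=\{0\}$, they are
    $-e_{\pm1}-\xi\in\tD$ and $-e_{\pm2}-\xi\in\tJ$. The inner neighbours of
    $-e_{\pm1}-\xi$ are $\xi+\sigma e_0$ and $\xi+\sigma e_{\pm2}$, and
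    $h(-e_{\pm2}-\xi)=\xi+\sigma e_{\mp2}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We write $x_j$ for $x_j(\xi)$.

  (i) We have $-\varphi^2<x_0=-\sigma(x_2+x_3)<-2\sigma$, so the list follows
  from \eqref{eq:n1} and~\eqref{eq:n2}. The coordinates of $e_2-\xi$ with
  indices $2$ and $3$ are $2-x_2<1$ and $\sigma-x_3<1$. Those with indices $0$
  and $4$ are less than $1$ by~\eqref{eq:n1}. So $e_2-\xi$ is a sun iff
  $x_1>-\sigma^2$. Similarly, $e_3-\xi$ is a sun iff $x_4>-\sigma^2$. Now
  \begin{displaymath}
    -\varphi<x_1+x_4=\sigma x_0<-2\sigma^2 ,
  \end{displaymath}
  so at most one of these conditions holds. If both fail, then
  $x_{\pm1}>-\varphi+\sigma^2=-2\sigma$. In this case the coordinates
  $-2-x_0$, $-\sigma-x_{\pm1}$ and $\varphi-x_{\pm2}$ of $-e_0-\xi$ are all
  less than $\sigma$.

  (ii) By~\eqref{eq:rel},
  \begin{displaymath}
    x_{\pm2}=\sigma x_{\pm1}-x_0<-\sigma^2,\qquad
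    x_{\pm1}=\sigma x_0-x_{\mp1}>-\sigma^2 .
  \end{displaymath}
  The first inequality gives the list of neighbours and
  $\Lambda(e_{\pm1}-\xi)=\{\pm1,\pm2\}$. The second one and~\eqref{eq:n1} give
  $\Lambda(e_0-\xi)=\emptyset$. By (i), the outer neighbour of $e_{\pm1}-\xi$
  has the label $-e_{\mp1}-e_{\pm1}+\xi=\xi-\sigma e_0$.

  Part (iii) restates \eqref{eq:n1} and~\eqref{eq:n2}. For (iv) use
  \eqref{eq:n3}, \eqref{eq:n2} and $x_{j\pm2}(-e_j-\xi)=\varphi-x_{j\pm2}$.
  Part (v) follows from (iv), (i) and (ii).
\end{proof}

The values of $x_j$ at the ends of an edge of direction $j$ between inner
vertices add up to $2$. So exactly one end has $j\in\Lambda$. We orient the
edge away from this end and call it an \emph{arrow}. The arrows leaving an
inner vertex have precisely the directions in $\Lambda$, and a vertex of type
$\tD$ has no incoming arrow. By (iv), a star has five neighbours in $\tD$,
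while the neighbours of a vertex of type $\tQ$ are one sun and two vertices of
type $\tJ$. Therefore
\begin{displaymath}
  E=\tD\cup\tQ
\end{displaymath}
is the set of vertices of degree $3$, and no two of its elements are adjacent.
The degree is $4$ on $\tK$, and it is $5$ on $\tJ$ and $\tZ$.

\subsection*{Rescaling}
Put $\hat\xi=-\varphi^2\xi$. This map, a form of the inflation symmetry of the
tiling, is a bijection from the suns onto all inner vertices of $\G$, and from
the stars onto all outer vertices. For a sun $v$ and a star $s$ we have
\begin{equation}
  \label{eq:hat}
  \Lambda(\hat v)=\{j:x_j(v)<-\sigma^2\},\qquad
  \Lambda(\hat s)=\{j:x_j(s)<-\sigma^3\}.
\end{equation}
In particular $\deg v=5+|\Lambda(\hat v)|$. We call $v$ a \emph{$5$-sun},
\emph{$6$-sun} or \emph{$7$-sun} according to its degree, that is, according to
whether $\hat v$ lies in $\tS$, $\tJ$ or $\tD$. Let
\begin{align*}
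  \tS_1&=\{v\in\tS:\hat v\in\tS\}, & \tS_2&=\{v\in\tS:\hat v\in\tS_1\},\\
  \tZ_1&=\{s\in\tZ:\hat s\in\tZ\}, & \tZ_2&=\{s\in\tZ:\hat s\in\tZ_1\}.
\end{align*}
Thus $\tS_1$ is the set of $5$-suns. The rescaling multiplies areas by
$\varphi^4$. The labels of $E$ fill, in each of the two pentagons, the five
triangles outside the pentagram formed by the diagonals. So~\eqref{eq:freq}
gives
\begin{equation}
  \label{eq:nu}
  \nu(\tS_1\cup\tZ_1)=\sigma^8,\qquad \nu(\tS_2\cup\tZ_2)=\sigma^{12},\qquad
  \nu(E)=\tan^2\frac\pi5=7-4\varphi .
\end{equation}
Note that $\sigma^8=34-21\varphi$ and $\sigma^{12}=233-144\varphi$.

\subsection*{Densities of subspaces}
A closed subspace of $\ell^2(\V)$ with orthogonal projection $\Pi$ has the
\emph{density} $\lim_r\tr_r\Pi$, if this limit exists. We denote it by $\dens$.
Let $\mathcal B$ be the norm closure of the bounded operators of finite range.

\begin{lemma}
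  \label{lem:dens}
  Let $X\in\mathcal B$ have closed range. If one of the spaces $\ran X$ and
  $(\ker X)^\perp$ has a density, then the other one has the same density.
\end{lemma}

\begin{proof}
  For $Y,Y'$ of finite range, only vertices near the boundary of the disc
  contribute to $\tr_r(YY'-Y'Y)$, which therefore tends to $0$. By
  approximation the same holds for all $Y,Y'\in\mathcal B$. Since $X^*X$ has no
  spectrum in a punctured neighbourhood of $0$, the partial isometry $U$ in the
  polar decomposition of $X$ lies in $\mathcal B$. Take $Y=U$ and $Y'=U^*$.
\end{proof}

\section{Hexagons, stars and rings}
\label{sec:local}

In this section we group the vertices of $E$ into two kinds of blocks. They
correspond to the hexagons and stars of the well-known hexagon--boat--star form
of the tiling, but we only use their coordinates. We work in $\G$.

\subsection*{Hexagons}
Let $v$ be a sun and $j\in\Lambda(\hat v)$. The \emph{hexagon} with \emph{tail}
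$v$ and \emph{direction} $j$ consists of $v$ and
\begin{displaymath}
  q=[-e_j-v],\quad a_\pm=e_{j\pm1}-v,\quad b_\pm=v+e_j-e_{j\pm1},\quad
  c_\pm=[v-\sigma e_{j\pm2}].
\end{displaymath}
Its \emph{head} is $h=-\sigma^2e_j-v$. We do not count the head as a vertex of
the hexagon.

\begin{lemma}
  \label{lem:hex}
  We have $q\in\tQ$, with neighbours $v,b_+,b_-$, and $a_\pm\in\tD$, with
  neighbours $v,b_\pm,c_\pm$. Furthermore,
  \begin{displaymath}
    b_\pm=e_{j\mp1}-h\in\tJ,\qquad h(b_\pm)=h,\qquad c(b_\pm)=c_\pm,\qquad
    \hat h=e_j-\hat v .
  \end{displaymath}
  Every vertex of $E$ which is adjacent to a sun lies in exactly one hexagon.
\end{lemma}

\begin{proof}
  Let $j=0$. The vertices $q$ and $a_\pm$ exist by Lemma~\ref{lem:nbrs}(iii).
  From $x_0(v)<-\sigma^2$ and $x_i(v)<1$ we get $\Lambda(q)=\{2,3\}$ and
  $\Lambda(a_\pm)=\{0,\pm1\}$. Parts (i) and (iv) of Lemma~\ref{lem:nbrs} now
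  give the neighbours and $\Lambda(b_\pm)=\{\mp1\}$. Part (ii) and
  \eqref{eq:rel} give the displayed formulas.

  Conversely, a vertex of $E$ has at most one neighbour $v\in\tS$. If the
  vertex is $[-e_j-v]$, then $j\in\Lambda(\hat v)$, and it is the vertex $q$ of
  the corresponding hexagon. If it is $e_i-v$, then $\Lambda(e_i-v)=\{i,j\}$
  with $j=i\mp1$. Hence $\sigma-x_j(v)>1$, so that $j\in\Lambda(\hat v)$ and
  the vertex is $a_\pm$. In both cases $j$ is unique.
\end{proof}

Thus \emph{the hexagons with tail $v$ and head $h$ correspond to the arrows
  $\hat v\to\hat h$}. A $7$-sun is the tail of two hexagons, and a $6$-sun is
the tail of one. A $5$-sun is the tail of none, so all its neighbours lie in
$\tJ$.

Two hexagons are \emph{adjacent} if they have the same head $h$ and directions
$j-1$ and $j+1$ for some $j$. They then share the vertices $b=e_j-h$ and
$c(b)$.

\subsection*{Stars}
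The \emph{star block} of a star $s$ consists of $s$, its neighbours
$d_j=-e_j-s$, and its \emph{tips} $p_j=s+\sigma e_j$. We also write $d_j(s)$
and $p_j(s)$.

\begin{lemma}
  \label{lem:star}
  Star blocks have the following properties.
  \begin{enumerate}
  \item[(i)] The neighbours of $d_j\in\tD$ are $s$, $p_{j-1}$ and $p_{j+1}$.
    The arrow from $d_j$ to $p_{j\pm1}$ has direction $j\pm2$.
  \item[(ii)] If $j\in\Lambda(\hat s)$, then $p_j$ is a $7$-sun. Otherwise
    $p_j\in\tJ$, $c(p_j)=s$ and $h(p_j)=\sigma^2e_j-s$.
  \item[(iii)] A $7$-sun $v$ with $\Lambda(\hat v)=\{j+2,j-2\}$ is a tip of
    exactly one star, namely $[v-\sigma e_j]$. In each of the two hexagons with
    tail $v$, this star is one of the vertices $c_\pm$. All other vertices
    $c_\pm$ of hexagons lie in $\tK$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part (i) follows from Lemma~\ref{lem:nbrs}. Next,
  \begin{gather*}
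    x_0(p_0)=x_0(s)+2\sigma,\qquad x_{\pm1}(p_0)=x_{\pm1}(s)+\sigma^2<1,\\
    x_{\pm2}(p_0)=x_{\pm2}(s)-1<-\sigma^2 .
  \end{gather*}
  So $p_0$ is a sun iff $x_0(s)<-\sigma^3$, and then
  $\Lambda(\hat p_0)=\{2,3\}$. Otherwise $\Lambda(p_0)=\{0\}$. This proves (ii)
  and the uniqueness in (iii).

  Let $\Lambda(\hat v)=\{2,3\}$. Then $[v-\sigma e_0]$ is the vertex $c_-$ of
  the hexagon of direction $2$ and the vertex $c_+$ of the hexagon of direction
  $3$. Its coordinates $x_0(v)-2\sigma$, $x_{\pm1}(v)-\sigma^2$ and
  $x_{\pm2}(v)+1$ are less than $\sigma$, so it is a star. Finally, a vertex
  $c_\pm$ of any hexagon is adjacent to $a_\pm\in\tD$ and hence is not in
  $\tQ$. If it is a star, then by (i) the tail is one of its tips.
\end{proof}

In a hexagon whose tail is a $7$-sun, we call the triple $(a_\pm,b_\pm,c_\pm)$
containing the star the \emph{near side} and the other triple the \emph{far
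  side}. We use the subscripts $\mathrm n$ and $\mathrm f$. The vertex
$b_{\mathrm n}$ is a tip of $c_{\mathrm n}$. The vertex $b_{\mathrm f}$ is not
a tip of any star, because $c(b_{\mathrm f})\in\tK$. Note also that $\tZ_1$ is
the set of stars with no sun among their tips.

A \emph{block} is a hexagon or a star block. By Lemmas~\ref{lem:nbrs}(i)
and~\ref{lem:hex}, every vertex of $E$ lies in a block together with its three
neighbours. Every vertex outside $E\cup\tS_1$ has a neighbour in $E$. So the
blocks cover exactly the complement of $\tS_1$.

\begin{lemma}
  \label{lem:overlap}
  Two different blocks with a common vertex outside $E$ are of one of the
  following kinds:
  \begin{itemize}
  \item two hexagons with the same tail or the same head;
  \item a star block and a hexagon whose tail is a tip of the star;
  \item two hexagons whose tails are tips of the same star.
  \end{itemize}
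\end{lemma}

\begin{proof}
  If the common vertex is a sun or a star, the claim follows from
  Lemma~\ref{lem:star}(iii). Suppose that it is $b\in\tJ$. All hexagons
  containing $b$ have the head $h(b)$, and the only star block which can
  contain $b$ is that of $c(b)$. If $b$ lies in blocks of both kinds, then the
  hexagon contains the star $c(b)$, and we are in the previous case. A vertex
  $[\xi]\in\tK$ occurs only in hexagons, as $c(b)$ for a vertex $b$ of the same
  hexagon. This vertex $b$ is adjacent to both neighbours of $[\xi]$ in $\tD$,
  so it is unique by Lemma~\ref{lem:nbrs}(v). The two hexagons then have the
  same head.
\end{proof}

\subsection*{Rings}
We now arrange the tails of hexagons in cycles of length five.

Let $s\in\tZ_1$. The suns $v_j=h(p_j(s))=\sigma^2e_j-s$ satisfy
$\hat v_j=d_j(\hat s)$, so they are $7$-suns. We call them the \emph{ring of
  $s$}. By Lemma~\ref{lem:star}(i), applied to $\hat s$, the vertices $v_{j-1}$
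and $v_{j+1}$ are the tails of two adjacent hexagons, whose head $h$ is given
by $\hat h=p_j(\hat s)$.

Let $h\in\tS_1$. The sun $\hat h$ has five incoming arrows, so $h$ is the head
of one hexagon in each direction $j$. We call their tails $v_j$ the \emph{ring
  of $h$}. Again $v_{j-1}$ and $v_{j+1}$ are the tails of adjacent hexagons.

A $7$-sun is \emph{anchored} if it belongs to the ring of some $h\in\tS_1$.

\begin{lemma}
  \label{lem:rings}
  The rings of the vertices $s\in\tZ_1$ are pairwise disjoint and contain all
  $7$-suns which are not anchored. The rings of the vertices $h\in\tS_1$ are
  pairwise disjoint and contain all $6$-suns. Every ring contains an anchored
  $7$-sun, unless it is the ring of a vertex in $\tZ_2\cup\tS_2$.
\end{lemma}

\begin{proof}
  We apply the previous lemmas to the rescaled vertices. A vertex of $\tD$ has
  exactly one outer neighbour, and this is a star if no neighbour is a sun.
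  This proves the first statement. A vertex of $\tD$ has at most one neighbour
  in $\tS$, and a vertex of $\tJ$ has exactly one. This proves the second
  statement.

  If $s\in\tZ_1\setminus\tZ_2$, then some tip $p_j(\hat s)$ is a sun, so
  $v_{j\pm1}$ are anchored. If $h\in\tS_1\setminus\tS_2$, then $\hat h$ is not
  a $5$-sun and has a neighbour in $\tD$. So the ring of $h$ contains a
  $7$-sun.
\end{proof}

\section{An estimate for the three-term equations}
\label{sec:estimate}

Each block, and each ring together with its centre, lies in one connected
component of $\G$. From now on we only consider the vertices, blocks and rings
of our Penrose graph. We study the operator
\begin{displaymath}
  B\colon\ell^2(M)\longrightarrow\ell^2(E),\qquad (Bu)(e)=\sum_{v\sim e}u(v).
\end{displaymath}
If $f=Bu$, then on a hexagon
\begin{equation}
  \label{eq:hex}
  f(q)=u(v)+u(b_+)+u(b_-),\qquad f(a_\pm)=u(v)+u(b_\pm)+u(c_\pm),
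\end{equation}
and on a star block
\begin{equation}
  \label{eq:star}
  f(d_j)=u(s)+u(p_{j-1})+u(p_{j+1}).
\end{equation}
Every equation of the system $Bu=f$ is of one of these forms.

\subsection*{Finitely supported solutions}
For a star $s$ let $\psi_s$ be equal to $-2$ at $s$, to $1$ at the tips, and to
$0$ elsewhere.

\begin{definition}
  \label{def:special}
  The \emph{special vectors} are the following elements of $\ell^2(M)$.
  \begin{enumerate}
  \item[(a)] For $h\in\tS_1$, the indicator function $\delta_h$ of $h$.
  \item[(b)] For $s\in\tZ_1$, the vector $\psi_s$.
  \item[(c)] For $h\in\tS_2$, the vector $\rho_h$ supported on the five
    hexagons with head $h$. It is $-2$ at the tails and $1$ at the vertices
    $b_\pm$ and $c_\pm$.
  \item[(d)] For $s\in\tZ_2$, the vector $\chi_s$ supported on the ten hexagons
    with a tail in the ring of $s$ and the five star blocks with a tip in this
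    ring. It is $-2$ at the five stars and at the vertices $b_{\mathrm f}$. It
    is $1$ at all tips of the five stars and at the vertices $c_{\mathrm f}$.
  \end{enumerate}
\end{definition}

\begin{lemma}
  \label{lem:special}
  The special vectors lie in $\ker B$ and have pairwise disjoint supports. If a
  block meets one of these supports, then it is among the blocks listed for
  that vector, and all its vertices in $M$ belong to the support. Furthermore,
  \begin{displaymath}
    \|\psi_s\|^2=9,\qquad \|\rho_h\|^2=30,\qquad \|\chi_s\|^2=70 .
  \end{displaymath}
\end{lemma}

\begin{proof}
  A $5$-sun lies in no block. We check that the families of blocks in (b), (c)
  and (d) are closed under the relations listed in Lemma~\ref{lem:overlap}.

  In (b), no tip is a sun. In (c), $\hat h$ is a $5$-sun, so its neighbours lie
  in $\tJ$. Hence the five tails are $6$-suns. Each of them is the tail of only
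  one hexagon and is not a tip.

  In (d), the heads $h$ of the ten hexagons satisfy $\hat h=p_j(\hat s)\in\tJ$.
  Each of them is the head of exactly two hexagons, and both are in the family.
  The star with tip $v_j$ is $s_j=[-\sigma^3e_j-s]$. Since $s\in\tZ_2$ means
  that $x_i(s)<\sigma^5$ for all $i$, we have
  \begin{displaymath}
    x_{j\pm1}(s_j)=-\sigma^4-x_{j\pm1}(s)>-\sigma^4-\sigma^5=-\sigma^3 .
  \end{displaymath}
  Therefore $\Lambda(\hat s_j)=\{j\}$, and $v_j$ is the only sun among the tips
  of $s_j$. So the family is closed.

  No block belongs to two families. Indeed, the three kinds are distinguished
  by their suns, and within one kind a block determines $h$ or $s$. This proves
  the statements about the supports. The right hand sides of \eqref{eq:hex}
  and~\eqref{eq:star} vanish on each block of the family, since each of them
  consists of the terms $1$, $1$ and $-2$.

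  The support of $\rho_h$ has five vertices in each of $\tS$, $\tJ$ and $\tK$,
  so $\|\rho_h\|^2=20+5+5$. In (d) the ten hexagons form five adjacent pairs.
  As the stars $s_j$ are distinct, each pair shares $b_{\mathrm f}$ and
  $c_{\mathrm f}$. So the support consists of $5$ stars, $5$ suns, $20$ further
  tips, $5$ vertices $b_{\mathrm f}$ and $5$ vertices $c_{\mathrm f}$, and
  $\|\chi_s\|^2=20+5+20+20+5$.
\end{proof}

\subsection*{The estimate}
Let $\K$ be the closed span of the special vectors. The central step of the
paper is the following.

\begin{theorem}
  \label{thm:estimate}
  For all $u\in\ell^2(M)$ we have
  \begin{displaymath}
    \dist(u,\K)\le100\,\|Bu\| .
  \end{displaymath}
  In particular, $\ker B=\K$ and $B$ has closed range.
\end{theorem}

\begin{proof}
  We choose a \emph{base point} in the support of each special vector: the
  vertex $h$ in case (a), a tip in case (b), and a vertex of the ring in cases
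  (c) and (d). After subtracting an element of $\K$ we may assume that $u$
  vanishes at all base points. Let $f=Bu$. It suffices to show that $\|f\|\le1$
  implies $\|u\|\le100$.

  For any family of numbers, $\|\cdot\|$ denotes the $\ell^2$-norm over the
  whole graph. On $\ell^2(\Z/5)$ we use the commuting operators
  \begin{displaymath}
    (\Sigma y)_j=y_{j+1}+y_{j-1},\qquad (\nabla y)_j=y_{j+1}-y_{j-1}.
  \end{displaymath}
  The eigenvalues of $\Sigma$ are $2$, $\sigma$ and $-\varphi$. Hence
  $\|\Sigma^{-1}\|=\varphi$, and clearly $\|\nabla\|\le2$.

  \emph{Step 1: stars.} For each star put $g_j=u(p_j)+u(s)/2$.
  By~\eqref{eq:star}, $(\Sigma g)_j=f(d_j)$. Different stars have different
  neighbours, so $\|g\|\le\varphi$. For each hexagon whose tail $v$ is a
  $7$-sun, define $\alpha$ and $\beta$ by
  \begin{equation}
    \label{eq:ab}
    u(b_{\mathrm n})=u(v)+\alpha,\qquad u(b_{\mathrm f})=-2u(v)+\beta .
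  \end{equation}
  Write $a_{\mathrm n}=d_i(c_{\mathrm n})$. Then $\alpha=\pm(\nabla g)_i$, and
  $\beta=f(q)-\alpha$ by~\eqref{eq:hex}. Different hexagons have no common
  vertex in $E$. Therefore
  \begin{displaymath}
    \|\alpha\|\le2\varphi<3.3,\qquad \|\beta\|<4.3 .
  \end{displaymath}

  \emph{Step 2: adjacent hexagons.} Consider two adjacent hexagons with tails
  $v$ and $v'$, and let $a$ and $a'$ be their vertices in $\tD$ next to the
  shared vertices $b$ and $c(b)$. By~\eqref{eq:hex},
  \begin{displaymath}
    \vartheta:=u(v)-u(v')=f(a)-f(a').
  \end{displaymath}
  Each vertex $a$ occurs for at most one unordered pair of adjacent hexagons.
  So $\|\vartheta\|\le\sqrt2$.

  \emph{Step 3: anchored suns.} Let $h\in\tS_1$, and let $v_j$ and $q_j$ belong
  to the hexagon with head $h$ and direction $j$. Put $y_j=u(v_j)$,
  $w_j=u(e_j-h)$ and $z_j=f(q_j)$. Then $z=y+\Sigma w$, and hence
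  $\nabla w=\Sigma^{-1}(\nabla z-\nabla y)$. Up to sign, the entries of
  $\nabla y$ are numbers $\vartheta$, and the entries of $\nabla w$ are the
  differences
  \begin{displaymath}
    \omega:=u(b_+)-u(b_-)
  \end{displaymath}
  in the five hexagons. Summing over all hexagons with head in $\tS_1$, we get
  $\|\omega\|\le\varphi(2+\sqrt2)<5.6$. If the tail $v$ of such a hexagon is a
  $7$-sun, then~\eqref{eq:ab} gives
  \begin{displaymath}
    3u(v)=\beta-\alpha\pm\omega .
  \end{displaymath}
  So the norm of $u$ on the anchored $7$-suns is at most
  $(4.3+3.3+5.6)/3=4.4$.

  \emph{Step 4: all suns.} By Lemma~\ref{lem:rings}, each ring contains a
  vertex $v_*$ which is an anchored $7$-sun or a base point. The ring is a
  cycle of length five, and the differences of $u$ along this cycle are numbers
  $\pm\vartheta$. The lowest Dirichlet eigenvalue of a path with four interior
  points is $2-2\cos(\pi/5)=\varphi^{-2}$. Applying this to $u-u(v_*)$, we
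  obtain on each ring
  \begin{displaymath}
    \Bigl(\sum_{v\ne v_*}|u(v)|^2\Bigr)^{1/2}\le
    2|u(v_*)|+\varphi\Bigl(\sum|\vartheta|^2\Bigr)^{1/2}.
  \end{displaymath}
  We sum the squares separately over the two families of disjoint rings. This
  shows that the norm of $u$ on the $7$-suns which are not anchored, and also
  its norm on the $6$-suns, is at most $8.8+\varphi\sqrt2<11.1$. Since
  $4.4^2+11.1^2<144$, the norm of $u$ is less than $12$ on the $7$-suns and
  less than $12$ on the $6$-suns. On the $5$-suns $u$ vanishes.

  \emph{Step 5: the other vertices.} Each star has a tip $p_i$ which is a
  $7$-sun or a base point, and different stars have different tips. On the star
  and its tips we have $u=(u(p_i)-g_i)\psi_s+g$, where $g$ is regarded as a
  function on the tips. So the norm of $u$ on all star blocks is at most
  $3(12+\varphi)+\varphi<43$.

  Next we estimate the family of all pairs $(u(b_+),u(b_-))$. For hexagons
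  whose tail is a $7$-sun, \eqref{eq:ab} gives the bound
  \begin{displaymath}
    12\sqrt{10}+(3.3^2+4.3^2)^{1/2}<44,
  \end{displaymath}
  because each tail is used twice. If the tail is a $6$-sun, then the head lies
  in $\tS_1$ and
  \begin{displaymath}
    2|u(b_+)|^2+2|u(b_-)|^2=|f(q)-u(v)|^2+|\omega|^2 .
  \end{displaymath}
  This gives the bound $((13^2+5.6^2)/2)^{1/2}<11$. Together, the norm is less
  than $46$. Finally, $u(c_\pm)=u(b_\mp)+f(a_\pm)-f(q)$, so the family of all
  pairs $(u(c_+),u(c_-))$ has norm less than $46+1+\sqrt2<49$.

  The blocks cover $M\setminus\tS_1$. Therefore
  \begin{displaymath}
    \|u\|^2\le2\cdot12^2+43^2+46^2+49^2<100^2 . \qedhere
  \end{displaymath}
\end{proof}

\section{Gaps around the confined states}
\label{sec:gaps}

It remains to take the edges inside $M$ into account, that is, the operator $C$
in~\eqref{eq:block}. We first compute its compression to $\K$.

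\begin{lemma}
  \label{lem:compress}
  We have $\|C\|\le4$. Up to symmetry, the only non-zero matrix elements of $C$
  between special vectors are
  \begin{displaymath}
    \langle\delta_h,C\rho_h\rangle=5\quad(h\in\tS_2),\qquad
    \langle\psi_s,C\chi_s\rangle=15\quad(s\in\tZ_2).
  \end{displaymath}
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:nbrs}, an edge inside $M$ joins a vertex $b\in\tJ$ either
  to $h(b)$ or to a vertex of $\tK$. These edges form a bipartite graph with
  degrees at most $3$ on one side and at most $5$ on the other. So
  $\|C\|\le\sqrt{15}$.

  By Lemma~\ref{lem:nbrs}(v), a neighbour of $b$ in $\tK$ and the sun $h(b)$
  have a common neighbour in $\tD$, so they lie in a common block. By
  Lemma~\ref{lem:special}, the support of a special vector therefore contains
  either all neighbours of $b$ in $M$ or none of them. Hence it suffices to go
  through the suns in the special supports and to decide whether their
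  neighbours in $\tJ$ lie in a special support. There are three cases.

  Let $h\in\tS_1$. Its five neighbours lie in the hexagons with head $h$. The
  hexagons in Definition~\ref{def:special}(d) have $6$-suns as heads. So the
  neighbours of $h$ lie in a special support iff $h\in\tS_2$, and then $\rho_h$
  is equal to $1$ at each of them.

  Let $v$ be in the ring of $h\in\tS_2$, say $\Lambda(\hat v)=\{0\}$. Its
  neighbours in $\tJ$ are $e_0-v$ and $e_{\pm2}-v$. They lie in the two
  hexagons with head $v$, whose tails are $7$-suns. If these hexagons met a
  special support, it would be that of some $\chi_s$, and $\hat v$ would be a
  tip of $\hat s\in\tZ_1$. Then $h(\hat v)$ would lie in the ring of $\hat s$
  and be a $7$-sun. But $h(\hat v)=\hat h$ is a $5$-sun. So this case
  contributes nothing.

  Let $v_j$ be in the ring of $s\in\tZ_2$. Four of its inner neighbours lie in
  $\tD$, and the fifth is $p_j(s)$. By Lemma~\ref{lem:special}, $p_j(s)$ lies
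  in no hexagon, so both of its outer neighbours are in $\tK$. Thus $p_j(s)$
  has three neighbours in the support of $\chi_s$, and $\chi_s=1$ at each of
  them. Summing over $j$ gives $15$.
\end{proof}

Next we need an elementary fact about block operators.

\begin{lemma}
  \label{lem:block}
  Let
  \begin{displaymath}
    H=\begin{pmatrix}0&T\\T^*&S\end{pmatrix}
  \end{displaymath}
  be a bounded self-adjoint operator, and let $S_0$ be the compression of $S$
  to $\ker T$. Suppose that for some $R,m,\mu>0$,
  \begin{displaymath}
    \dist(u,\ker T)\le R\|Tu\|,\qquad \|S\|\le m,\qquad
    \spec S_0\cap(-\mu,\mu)\subset\{0\}.
  \end{displaymath}
  Then $\spec H\cap(-\eps,\eps)\subset\{0\}$, where
  \begin{equation}
    \label{eq:eps}
    \eps^{-1}=R+(1+mR)\Bigl(R+\frac{1+mR}\mu\Bigr).
  \end{equation}
  The map $(w,u)\mapsto u$ sends $\ker H$ onto $\ker S_0$, and its kernel in
  $\ker H$ is $\ker T^*$.
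\end{lemma}

\begin{proof}
  The range of $T^*$ is $(\ker T)^\perp$, and $\|w\|\le R\|T^*w\|$ for
  $w\perp\ker T^*$. The equation $H(w,u)=0$ says that $u\in\ker T$ and
  $T^*w=-Su$. For given $u\in\ker T$ it is solvable iff $S_0u=0$. This proves
  the last statement.

  Now let $H(w,u)=(y_1,y_2)$ have norm at most $1$. After subtracting an
  element of $\ker H$ we may assume that $w\perp\ker T^*$ and $u=u_0+u_1$, with
  $u_0\in\ker T\ominus\ker S_0$ and $u_1\perp\ker T$. From $Tu_1=y_1$ we get
  $\|u_1\|\le R$. The second equation is
  \begin{displaymath}
    T^*w+Su_0=y_2-Su_1 ,
  \end{displaymath}
  and its right hand side has norm at most $1+mR$. Projecting onto $\ker T$
  gives $\|u_0\|\le(1+mR)/\mu$. Then $\|w\|\le R(1+mR)(1+m/\mu)$. Adding the
  three bounds, we obtain $\dist(x,\ker H)\le\eps^{-1}\|Hx\|$ for all $x$. The
  claim follows from the spectral theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
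  The special vectors are orthogonal and are supported within a bounded
  distance of the vertices which index them. So~\eqref{eq:nu} gives
  $\dens\K=\sigma^8+\sigma^{12}$. By Theorem~\ref{thm:estimate} and
  Lemma~\ref{lem:dens}, $\dens\ran B=\nu(M)-\dens\K$. Hence
  \begin{equation}
    \label{eq:coker}
    \dens\ker B^*=2\nu(E)-1+\sigma^8+\sigma^{12}=280-173\varphi .
  \end{equation}

  \emph{The adjacency operator.} We apply Lemma~\ref{lem:block} with $T=B$ and
  $S=C$. In the basis of normalized special vectors, $S_0$ is the direct sum of
  a zero operator and the matrices
  \begin{equation}
    \label{eq:matrices}
    \sqrt{\frac56}\begin{pmatrix}0&1\\1&0\end{pmatrix}\quad(h\in\tS_2),\qquad
    \sqrt{\frac5{14}}\begin{pmatrix}0&1\\1&0\end{pmatrix}\quad(s\in\tZ_2),
  \end{equation}
  by Lemmas~\ref{lem:special} and~\ref{lem:compress}. We can take $R=100$,
  $m=4$ and $\mu=1/2$. Then \eqref{eq:eps} gives $\eps^{-1}=361802<10^6$.

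  The kernel of $S_0$ is spanned by the $\delta_h$ with
  $h\in\tS_1\setminus\tS_2$ and the $\psi_s$ with $s\in\tZ_1\setminus\tZ_2$.
  Its density is $\sigma^8-\sigma^{12}$. The projection $\Pi$ onto $\ker A$ is
  a continuous function of $A$, so it lies in $\mathcal B$. We apply
  Lemma~\ref{lem:dens} to $1_M\Pi$, where $1_M$ is the projection onto
  $\ell^2(M)$. By the last statement of Lemma~\ref{lem:block},
  \begin{displaymath}
    \dens\ker A=\dens\ker B^*+\sigma^8-\sigma^{12}=81-50\varphi .
  \end{displaymath}
  By~\eqref{eq:ids} this is the jump of $N_A$ at $0$. The graph is bipartite,
  so $\mathrm dN_A$ is symmetric, and $N_A(0)=(1+81-50\varphi)/2$.

  \emph{The Laplacian.} For $H=L-3$ we have $T=-B$ and $S=\deg-3-C$. The
  compression of $\deg-3$ to $\K$ is diagonal in the basis of normalized
  special vectors. The description of the supports in the proof of
  Lemma~\ref{lem:special} shows that its entries in the cases (a) to (d) are
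  \begin{displaymath}
    2,\qquad 2,\qquad \frac{60+10+5}{30},\qquad \frac{40+20+40+40+5}{70}.
  \end{displaymath}
  All of them are at least $2$, and the matrices~\eqref{eq:matrices} have norm
  less than $1$. So $S_0\ge1$, and we can take $R=100$, $m=8$ and $\mu=1$. This
  gives $\eps^{-1}=721801<10^6$ and $\ker(L-3)=\ker B^*$. The jump of $N_L$ is
  therefore given by~\eqref{eq:coker}.

  To find $N_L(3)$, replace $S$ by $(1-t)S+t$ with $0\le t\le1$, and call the
  resulting operator $H_t$. Lemma~\ref{lem:block} applies with the same
  constants. So the spectral projections of $H_t$ for $(0,\infty)$ form a norm
  continuous path in $\mathcal B$. By Lemma~\ref{lem:dens}, applied to products
  of nearby projections, it suffices to compute the density for $t=1$. Let
  $F=\frac12(1+\sqrt{1+4B^*B})\ge1$, so that $F^2=F+B^*B$, and put
  $Xu=(-Bu,Fu)$ for $u\in\ell^2(M)$. Then $H_1X=XF$, so $\ran X$ is an
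  invariant subspace on which $H_1$ is positive. Its orthogonal complement
  consists of the pairs $(w,u)$ with $B^*w=Fu$. There the quadratic form of
  $H_1$ equals $\|u\|^2-2\langle Fu,u\rangle\le0$. Hence $\ran X$ is the
  positive spectral subspace. Its density is $\nu(M)$, and so
  $N_L(3)=\nu(E)=7-4\varphi$.
\end{proof}

\section{Examples of perturbations}
\label{sec:pert}

A general small perturbation broadens an isolated eigenvalue of infinite
multiplicity into a narrow piece of spectrum. In this section we give two
classes of perturbations for which this does not happen. We keep the generic
tiling of Section~\ref{sec:prelim}.

\subsection*{Potentials}
The potentials in the next statement may be large, and they need not be
related to the local structure of the tiling.

\begin{proposition}
  \label{prop:potential}
  Let $V$ be a real function on $\V$ which takes finitely many values and
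  vanishes at the vertices of degree $3$. Then $0$ is an isolated eigenvalue of
  $A+V$ of infinite multiplicity.
\end{proposition}

\begin{proof}
  The special vectors have disjoint supports of bounded size. So the
  compression of $C+V$ to $\K$ is a direct sum of matrices of size at most two,
  taken from a finite list. Lemma~\ref{lem:block} therefore applies with some
  $\mu>0$. The kernel of $A+V$ contains $\ker B^*$.
\end{proof}

\subsection*{Hopping disorder and magnetic fields}
Let $z(v)\in\mathbb R^2$ be the position of the vertex $v$. For an operator $X$
of finite range and $\phi\in\mathbb R$ put
\begin{displaymath}
  X^\phi(v,w)=\mathrm e^{\mathrm i\phi\,z(v)\wedge z(w)}X(v,w).
\end{displaymath}
Thus $A^\phi$ describes a constant magnetic field. That random hopping and
magnetic fields do not change the number of confined states was observed
numerically, and explained by the imbalance of the sublattices, in~\cite{DFK}.
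We show that for weak perturbations the gap persists as well.

Let $D_*$ be the set of neighbours of the stars in $\tZ_1$. Let $E_*$ be the
union of $E\setminus D_*$, the set $\tS_1$, and the supports of the $\psi_s$
with $s\in\tZ_1$. Put $M_*=\V\setminus E_*$. By Lemma~\ref{lem:special} and the
proof of Lemma~\ref{lem:compress}, no two vertices of $E_*$ are adjacent. For
each $s\in\tZ_1$ we have removed five vertices and added six, so
\begin{displaymath}
  \nu(E_*)=\nu(E)+\sigma^8=41-25\varphi .
\end{displaymath}

\begin{proposition}
  \label{prop:hopping}
  There is $\eta>0$ with the following property. Let $|\phi|<\eta$, and let $H$
  be a self-adjoint operator whose matrix elements vanish except on the edges,
  with $\|H-A^\phi\|<\eta$. Then $0$ is an isolated eigenvalue of $H$. Its
  eigenspace has density $81-50\varphi$ and is contained in $\ell^2(E_*)$.
\end{proposition}

\begin{proof}
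  We first show that $B_*=1_{E_*}A1_{M_*}$ is bounded below on $\ell^2(M_*)$.
  Let $\|B_*u\|\le1$, and write $u=u'+u''$ with $u'$ supported in $M$ and $u''$
  supported in $D_*$. The function $Bu'$ vanishes on $D_*$ and agrees with
  $B_*u$ on $E\setminus D_*$. So the orthogonal projection $k$ of $u'$ onto
  $\K$ satisfies $\|u'-k\|\le100$, and $k$ is a combination of the vectors
  $\rho_h$ and $\chi_s$ only.

  Let $\Pi'$ be the projection onto the closed span of the special vectors
  $\delta_h$ and $\psi_s$. These are supported in $E_*$ and lie in $\ker B$.
  Hence $\Pi'Au''=0$ and $\|\Pi'Cu'\|\le1$. By~\eqref{eq:matrices},
  \begin{displaymath}
    \tfrac12\|k\|\le\|\Pi'Ck\|\le1+4\cdot100 .
  \end{displaymath}
  This bounds $u'$. At the tips of a star in $\tZ_1$ we have
  \begin{displaymath}
    u(d_{j-1})+u(d_{j+1})=(B_*u)(p_j)-(Au')(p_j).
  \end{displaymath}
  Since $\Sigma$ is invertible, this bounds $u''$.

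  Next we pass to $B_*^\phi$. Choose $t>0$ such that $Y=1-tB_*^*B_*$ has norm
  $\theta<1$ on $\ell^2(M_*)$, and put $X=t\sum_{i=0}^{n-1}Y^iB_*^*$. Then
  $XB_*=1-Y^n$. The operator $Y^n$ has range at most $2n$ and entries bounded
  by $\theta^n$. By the Schur test we can fix $n$ such that
  $\|(Y^n)^\phi\|\le1/4$ for all $\phi$. The phases in $X^\phi B_*^\phi$ and in
  $(XB_*)^\phi$ differ by $2\phi$ times the signed areas of triangles of
  bounded size. So $\|X^\phi B_*^\phi-1\|\le1/2$ for small $\phi$, while
  $\|X^\phi\|$ is bounded independently of $\phi$.

  It follows that $T=1_{E_*}H1_{M_*}$ is bounded below if $\eta$ is small. We
  apply Lemma~\ref{lem:block} in $\ell^2(E_*)\oplus\ell^2(M_*)$, with
  $\ker T=\{0\}$. It shows that $H$ has no spectrum in a punctured
  neighbourhood of $0$ and that $\ker H=\ker T^*$. By Lemma~\ref{lem:dens},
  this space has density $\nu(E_*)-\nu(M_*)=81-50\varphi$.
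\end{proof}

\end{document}
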